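\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[Curves in Grassmannians]{Interpolation and stability for Brill--Noether curves in Grassmannians}
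\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider curves with general moduli in a Grassmannian. We show that, if $g$ is large, a general curve of genus $g$ has an embedding of degree $d$ whose normal bundle is stable and satisfies interpolation if and only if the Brill--Noether number is non-negative. The bound on $g$ depends only on the Grassmannian. In particular, in every degree of the Brill--Noether range, such curves pass through the expected number of general points.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Let $V$ be a complex vector space of dimension $k=a+b$ and let $G=\Gr(a,V)$ be the Grassmannian of subspaces of dimension $a$. We write $r=ab$ for the dimension of $G$ and $T$ for its tangent bundle. If $C\subset G$ is a smooth curve of genus $g$ and Pl\"ucker degree $d$, its normal bundle $N_C$ has rank $r-1$ and
$$
\deg N_C=kd+2g-2,\qquad \chi(N_C)=kd+(r-3)(1-g).
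$$
One says that $N_C$ {\it satisfies interpolation} if $H^1(N_C)=0$ and, for every $n\ge0$, there is an effective divisor $D$ of degree $n$ on $C$ such that
$$
H^0(N_C(-D))=0\quad\mbox{or}\quad H^1(N_C(-D))=0.
$$
The deformations of $C$ then pass through as many general points of $G$ as a count of parameters allows. The basic questions about $N_C$ are whether it satisfies interpolation and whether it is stable.

For curves with general moduli in projective space a great deal is known. The interpolation problem was solved by Atanasov, Larson and Yang \cite{aly} for nonspecial curves and by Larson and Vogt \cite{lv} in the whole Brill--Noether range. Stability has been decided in $\PP^3$ \cite{clv1} and $\PP^4$ \cite{cjl}, and Coskun and Smith \cite{cs} proved it in each projective space for all but finitely many $(d,g)$ with $g\ge2$.

For the other Grassmannians, work on these questions has concentrated on rational curves. Ran \cite{ran1} found infinitely many degrees in which the normal bundle is balanced when $a=2$ or $a=b$. Coskun, Larson and Vogt \cite{clv2} showed that the degrees of the summands of the normal bundle of a general rational curve always differ by at most $2$; see also Cao \cite{cao}. In positive genus, Ran \cite{ran2} has constructed interpolating curves of certain degrees on Fano hypersurfaces, of which the quadric $\Gr(2,4)$ is one. We know of no earlier result which covers the Brill--Noether range.

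Here we answer both questions in large genus, for every Grassmannian and every degree. A nondegenerate map from $C$ to $G$ corresponds to a generated coherent system of type $(a,d,k)$, and the {\em Brill--Noether number} of such systems is
$$
\rho(d,g):=kd-r(g-1)-k^2+1=\chi(T|_C)-\dim\PGL(V).
$$
Our result is the following.

\begin{main}
Suppose $a,b\ge2$. There is an integer $g_0=g_0(a,b)$ such that, for all $g\ge g_0$ and all $d$,
\begin{itemize}
\item[(i)] if $\rho(d,g)\ge0$, the Hilbert scheme of $G$ has a component, dominating $\cM_g$ and generically smooth of dimension $kd+(r-3)(1-g)$, whose general member is a smooth connected curve of degree $d$ and genus $g$ with stable normal bundle satisfying interpolation;
\item[(ii)] there is a curve of this component through $n$ general points of $G$ if and only if
$$(r-1)n\le kd+(r-3)(1-g);$$
\item[(iii)] if $\rho(d,g)<0$, a general curve of genus $g$ has no embedding of degree $d$ in $G$ whose normal bundle is stable and satisfies interpolation.
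\end{itemize}
\end{main}

Some restriction on the genus is necessary (Example \ref{exsmall}), but the value of $g_0$ given by the proof is large and we do not determine the exceptions below it. We do not claim that the component in (i) is unique. Note that the existence of the curves is part of what has to be proved. Components of the expected dimension in the moduli spaces of coherent systems on a general curve were constructed by Teixidor i Bigas \cite{te}, but under numerical conditions more restrictive than $\rho\ge0$.

We obtain the curves by smoothing a union of many rational curves and one curve $Z$ of bounded genus. Every component can move when the points joining it to the earlier components are held fixed. This makes the tangent directions at the nodes general, and so controls the normal bundle on each component. (The use of attached curves to make general modifications of a normal bundle is familiar from \cite{ghs}.) To reach small values of $\rho$ we have to attach $Z$ at more points than its own deformations as a map permit. The resulting obstructions are cancelled by deformations of the rest of the curve, which are brought into general position by passing them along chains of rational curves.

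Section 2 collects the known results that we use. We prove (iii) in section 3 (Proposition \ref{propnec}). In section 4 we show how to move a reducible curve and we construct the components. Section 5 contains the general position statement (Proposition \ref{propchain}). We prove (i) and (ii) in section 6 (Theorem \ref{thmmain} and Corollary \ref{corpoints}), and section 7 gives two examples.

A survey of the subject, with further references, can be found in \cite{clv3}.

\section{Preliminaries}

\noindent
We work over $\CC$ and assume throughout that $a,b\ge2$, so that $r\ge k\ge4$. The words ``small'' and ``close'' refer to the classical topology. We denote by $S$ and $Q$ the tautological subbundle and quotient bundle on $G$, so that $T=S^*\otimes Q$, and by $\fg$ the Lie algebra of $\PGL(V)$.

We need two results on curves of low genus in $G$.
\begin{itemize}
\item[(A)] The maps $\PP^1\ra G$ of degree $ir$, $i\ge1$, form a smooth irreducible variety. The general one is an embedding with
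$$S^*|_{\PP^1}\simeq\cO(ib)^a,\quad Q|_{\PP^1}\simeq\cO(ia)^b,\quad T|_{\PP^1}\simeq\cO(ik)^r,$$
and the degrees of the summands of its normal bundle differ by at most $2$ \cite[Theorem 1.1 and section 1.3]{clv2}.
\item[(B)] On an elliptic curve, for every $d>k$, there is a polystable bundle of rank $a$ and degree $d$ which is generated by a $k$-dimensional space of sections with polystable kernel \cite[Theorems 4.3, 5.1 and Proposition 4.8]{ln}. Tensor products of semistable bundles are semistable, so this gives a map $f$ of degree $d$ to $G$ with $f^*T$ semistable.
\end{itemize}

Let $F$ be a vector bundle on a smooth curve, let $p_1,\ldots,p_v$ be distinct points and let $l_i\subset F_{p_i}$ be lines. The {\it modification} of $F$ in the directions $l_i$ is the sheaf of meromorphic sections which are regular outside the $p_i$ and have at most a simple pole at $p_i$, with polar part in $l_i$. Its degree is $\deg F+v$. The following standard facts are usually stated for curves in projective space; their proofs apply in any smooth projective variety.
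\begin{itemize}
\item[(C)] Let $X\subset G$ be a nodal curve and $Y$ a smooth component of $X$. Then $N_X|_Y$ is the modification of $N_Y$ at the nodes lying on $Y$, in the tangent directions of the other branches. If $H^1(T|_X)=0$, then $X$ is a smooth point of the Hilbert scheme and is smoothable \cite[Corollary 3.2 and section 1]{hh}.
\item[(D)] Suppose that a connected nodal curve $X\subset G$ is a limit of smooth curves. If $N_X$ is semistable on every component and stable on one of them, then the general curve of the family has stable normal bundle \cite[Proposition 2.3 and Lemma 4.1]{clv1}.
\item[(E)] Let $W\subset G$ be a smooth curve and $\Delta$ an effective divisor on $W$ with $H^1(N_W(-\Delta))=0$. Then the map $(\Delta'\subset W')\mapsto\Delta'$ from the flag Hilbert scheme is smooth at $(\Delta\subset W)$ (Kleppe; see \cite[section 1]{pe}). In particular every subscheme of $G$ close to $\Delta$ lies on a curve close to $W$.
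\end{itemize}

For a bundle $F$ on a smooth curve of genus $\gamma$, let $\mu_{\max}(F)$ and $\mu_{\min}(F)$ be the extreme slopes of the Harder--Narasimhan filtration, and put
$$
\sigma(F):=\mu_{\max}(F)-\mu_{\min}(F).
$$
This is upper semicontinuous in families. Recall that $H^1(F)=0$ if $\mu_{\min}(F)>2\gamma-2$, and that $F$ is globally generated if $\mu_{\min}(F)>2\gamma-1$.

We call a bundle $F$ on a connected nodal curve {\it natural} if there are line bundles $L_0$, $L_1$ with $\deg L_1=\deg L_0+1$ and
$$
H^0(F\otimes L_0)=H^1(F\otimes L_1)=0.
$$
This is an open condition in families of curves and bundles. On a smooth curve it implies that, for a general line bundle $L$ of any degree, one of $H^0(F\otimes L)$ and $H^1(F\otimes L)$ vanishes. A semistable bundle on an elliptic curve is natural. So is a direct sum of line bundles on a smooth curve whose degrees differ by at most $1$. Since the stack of bundles of given rank and degree is irreducible, it follows that in genus at least $2$ there are stable natural bundles of every rank and degree.

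\begin{lemma}\label{lemmod}
Let $F$ be a bundle on a smooth curve of genus $\gamma$ and let $F'$ be its modification at $v$ general points in general directions. Suppose that $\mu(F')>\mu_{\max}(F)+2\gamma-1$.
\begin{itemize}
\item[(i)] If $\gamma=0$ and $\mu(F')$ is an integer, then $F'$ is semistable.
\item[(ii)] If $\gamma\ge2$, then $F'$ is stable and natural.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a bundle $F_0$ with the required property and with the rank and degree of $F'$. The bundle $F^*\otimes F_0$ has minimal slope greater than $2\gamma-1$, so it is globally generated. A general homomorphism $F\ra F_0$ is therefore transverse to the stratification by rank. Hence its determinant has $v$ simple zeros, and $F_0$ is a modification of $F$ at $v$ distinct points. These modifications form an irreducible family and the properties in question are open.
\end{proof}

\section{The bound on the degree}

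\noindent
Part (iii) of the Theorem holds in every genus $g\ge2$.

\begin{proposition}\label{propnec}
Suppose that a general curve of genus $g\ge2$ has an embedding of degree $d$ in $G$ with $N_C$ stable and $H^1(N_C)=0$. Then $\rho(d,g)\ge0$.
\end{proposition}

\begin{proof}
The curves with these two properties form a smooth open subscheme of the Hilbert scheme which dominates $\cM_g$. By generic smoothness it contains a curve $C$ for which $H^0(N_C)\ra H^1(T_C)$ is surjective. Then $H^1(T|_C)=0$, so $h^0(T|_C)=\rho(d,g)+\dim\fg$. It is therefore enough to show that $\fg\ra H^0(T|_C)$ is injective.

Suppose that the vector field defined by $\xi\in\End(V)$ vanishes on $C$. Then $\xi$ induces endomorphisms $\xi_S$ of $S|_C$ and $\xi_Q$ of $Q|_C$. The flow of $\xi$ fixes $C$ pointwise, so the endomorphism $\theta(u)=\xi_Qu-u\xi_S$ of $T|_C$ is zero on $T_C$. By stability it acts on $N_C$ as a scalar $c$. Thus $\theta-c$ has rank at most $1$ at every point $p\in C$.

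If $\xi_Q$ is not scalar at $p$, choose $w\in Q_p$ with $w$ and $\xi_Qw$ independent. Then $\theta-c$ is injective on $S_p^*\otimes w$, which is impossible since $a\ge2$. In the same way $\xi_S$ is scalar, since $b\ge2$. So $\theta$ is scalar, hence zero. After subtracting a constant from $\xi$ we have $\xi_S=\xi_Q=0$, that is,
$$
\im\xi\subset S_p\subset\ker\xi\quad\mbox{for all }p\in C.
$$
If $\xi\ne0$, it defines a non-zero section of $Hom(Q,S)|_C=T^*|_C$. Differentiating the inclusion $S_p\subset\ker\xi$ along $C$ shows that this section annihilates $T_C$. We obtain a non-zero homomorphism $N_C\ra\cO_C$, although $N_C$ is stable of positive degree. Hence $\xi=0$.
\end{proof}

\section{Configurations of curves}

\noindent
A {\it configuration} consists of a sequence of smooth connected curves $W_1,\ldots,W_t$ in $G$ and a connected nodal curve $X$, obtained from their disjoint union by identifying pairs of points which lie on different components and have the same image in $G$. The induced map $X\ra G$ need not be an embedding, but we still write $T|_X$ for the pullback of $T$. A {\it small deformation} of a configuration is a nearby configuration with the same dual graph.

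For a component $W$, let $\Gamma_W\subset W$ be the set of nodes joining $W$ to earlier components. We call the configuration {\it flexible} if, for every component $W$ and every effective divisor $\Delta$ on $W$,
\begin{equation}\label{flex}
H^1(N_W(-\Delta))=0\quad\mbox{whenever}\quad\deg\Delta\le|\Gamma_W|+4.
\end{equation}
This property is preserved by small deformations.

\begin{lemma}\label{lemmove}
Let $X$ be a flexible configuration.
\begin{itemize}
\item[(i)] There are arbitrarily small deformations of $X$ which are embedded in $G$.
\item[(ii)] Suppose that $X$ is embedded and that any two components have at most two nodes in common. Let $Y$ be a component. Move the nodes on $Y$ slightly along $Y$, and move the tangent lines of the other branches at these nodes slightly in $T$. Then the new points and lines are realised by a small deformation of $X$ which leaves $Y$ fixed.
\end{itemize}
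\end{lemma}

\begin{proof}
Note first that any small deformation of $W_1\cup\cdots\cup W_i$ extends to one of $X$. Indeed, choose points on the deformed curves close to those of $\Gamma_{W_{i+1}}$, use (E) to move $W_{i+1}$ so that it contains them, and continue.

(i) Suppose by induction that $X_{i-1}=W_1\cup\cdots\cup W_{i-1}$ is embedded, and put $W=W_i$. By (\ref{flex}), the curves close to $W$ which contain $\Gamma_W$ form a smooth family with tangent space $H^0(N_W(-\Gamma_W))$, and $N_W(-\Gamma_W)$ is globally generated. So the map from the total space of this family to $G$ is a submersion away from $\Gamma_W$, and the tangent line at each point of $\Gamma_W$ varies freely. Since $X_{i-1}$ has codimension $r-1\ge2$, a general member meets $X_{i-1}$ only in $\Gamma_W$ and is not tangent to it. Replace $W$ by such a member and extend the deformation to the later components.

(ii) We move the components $W\ne Y$ in order. Let $\Delta$ be the divisor on $W$ consisting of the nodes joining $W$ to earlier components other than $Y$, together with twice the nodes joining $W$ to $Y$. Then $\deg\Delta\le|\Gamma_W|+4$. Replace the simple points of $\Delta$ by nearby points of the components already moved, and the double points by those defined by the prescribed points and lines. By (E), the resulting subscheme lies on a curve close to $W$.
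\end{proof}

We now describe the components that we shall use. For the rest of the paper put
$$
j=k^2(r-1),\qquad m=jk.
$$
A {\it standard curve} is a smooth rational curve $R\subset G$ of degree $jr$ which has the properties listed in (A). Thus
\begin{equation}\label{std}
T|_R\simeq\cO(m)^r,\qquad \deg N_R=rm-2,\qquad \sigma(N_R)\le2.
\end{equation}
Since $\mu(N_R)=m+\frac{m-2}{r-1}\ge m+63$, condition (\ref{flex}) holds for a standard component $R$ with $|\Gamma_R|\le m+1$. The one remaining component is provided by the next proposition.

\begin{proposition}\label{propZ}
For each $\gamma\ge2$ there is a constant $c(\gamma)$ such that, for every $e\ge c(\gamma)$, there is a smooth connected curve $Z\subset G$ of genus $\gamma$ and degree $e$ with $T|_Z$ natural and $\sigma(N_Z)\le c(\gamma)$.
\end{proposition}

\begin{proof}
Fix $r$ consecutive integers greater than $r(\gamma+4)$. Every large $e$ can be written as $e_1+ir$, where $e_1$ is one of these integers and $i\ge\gamma+4$.

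By (B), there is a map $f$ of degree $e_1$ from an elliptic curve to $G$ with $f^*T$ semistable of slope greater than $\gamma+4$. Then $H^1(f^*T(-\Delta))=0$ for $\deg\Delta\le\gamma+4$. A general deformation of $f$ is therefore an embedding \cite[II.1.8]{ko}; call its image $E$. By (E), such curves $E$ pass through $\gamma$ general points. So do the rational curves $R$ of degree $ir$ described in (A). We thus get a flexible configuration $X=E\cup R$ with a set $\Gamma$ of $\gamma$ nodes, which we may assume to be embedded by Lemma \ref{lemmove}(i). It has degree $e$ and arithmetic genus $\gamma$.

For any bundle $F$ on $X$ we have an exact sequence
\begin{equation}\label{ER}
0\ra F|_R(-\Gamma)\ra F\ra F|_E\ra0.
\end{equation}
This gives $H^1(T|_X)=0$, so $X$ is smoothable by (C). Let $Z$ be a general smoothing. Now take $F=T|_X\otimes L$, where the degree of $L|_R$ is chosen so that the first term of (\ref{ER}) is $\cO(-1)^r$. Since $T|_E$ is natural, so is $T|_X$, and hence so is $T|_Z$.

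We have $\sigma(N_R)\le2$, and $\sigma(N_E)\le ke_1$ because $N_E$ is globally generated of degree $ke_1$. A modification at $\gamma$ points increases $\sigma$ by at most $\gamma$. Moreover a bundle $F'$ on a curve of genus $0$ or $1$ has a twist with $H^0=0$ and a twist with $H^1=0$ by line bundles whose degrees differ by at most $\sigma(F')+2$. By (C) and (\ref{ER}), there are therefore line bundles $L^-$ and $L^+$ on $X$ with
$$
H^0(N_X\otimes L^-)=H^1(N_X\otimes L^+)=0
$$
and $\deg L^+-\deg L^-\le ke_1+2\gamma+6$. By semicontinuity, there are line bundles of the same degrees with the same properties on $Z$. Riemann--Roch now gives
$$
\mu_{\max}(N_Z)+\deg L^-\le\gamma-1\le\mu_{\min}(N_Z)+\deg L^+.
$$
So $\sigma(N_Z)\le ke_1+2\gamma+6$, which is bounded independently of $e$.
\end{proof}

\section{Chains of rational curves}

\noindent
If a standard curve $R$ is attached to a configuration $X$ at $m+1$ points, then $T|_R(-\Gamma_R)\simeq\cO(-1)^r$. Restriction therefore gives isomorphisms
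\begin{equation}\label{iso}
H^i(T|_{X\cup R})\simeq H^i(T|_X),\qquad i=0,1.
\end{equation}
In particular every section of $T|_X$ extends uniquely to $R$. In this section we compute the extension and show that, when the process is repeated, its values become general.

Put $\delta=jb$. Let $y=(y_1,\ldots,y_m)\in G^m$ and let $t=(t_1,\ldots,t_m)$ consist of distinct points of $\CC\subset\PP^1$. Let $K\subset V\otimes\cO_{\PP^1}$ be the sheaf of sections whose value at $t_i$ lies in $y_i$ for all $i$. It has rank $k$ and degree $-bm=-k\delta$. We call $(y,t)$ {\it regular} if $K\simeq\cO(-\delta)^k$; this is an open condition.

If $(y,t)$ is regular, evaluation at $\infty$ identifies $H^0(K(\delta\infty))$ with $V$. Hence there is a unique monic polynomial
$$
P(z)=P(y,t;z)\in\End(V)[z]
$$
of degree $\delta$ with $\im P(t_i)\subset y_i$ for all $i$. It defines an isomorphism $V\otimes\cO(-\delta\infty)\ra K$, and it depends algebraically on $(y,t)$. We have
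\begin{equation}\label{Pprop}
\im P(t_i)=y_i,\qquad \det P(z)=\prod_{i=1}^m(z-t_i)^b,
\end{equation}
and $P(\alpha y,t;z)=\alpha P(y,t;z)\alpha^{-1}$ for $\alpha\in\PGL(V)$. We also regard $P$ as a morphism from $\PP^1\setminus\{t_1,\ldots,t_m\}$ to $\PGL(V)$, with $P(\infty)=1$.

\begin{lemma}\label{lemP}
\begin{itemize}
\item[(i)] Let $f:\PP^1\ra G$ parametrise a standard curve and put $y_i=f(t_i)$. Then $(y,t)$ is regular and
\begin{equation}\label{fP}
f(z)=P(y,t;z)f(\infty)\quad\mbox{for }z\notin\{t_1,\ldots,t_m\}.
\end{equation}
\item[(ii)] For general $(y,t)$ and general $x\in G$, there is such an $f$ with $f(t_i)=y_i$ and $f(\infty)=x$.
\item[(iii)] For general $(y,t)$, the values of $P'(z)P(z)^{-1}$ span $\End(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bundle $f^*S\simeq\cO(-\delta)^a$ is contained in $K$, with quotient $f^*Q(-\sum t_i)\simeq\cO(ja-m)^b=\cO(-\delta)^b$. So $(y,t)$ is regular. The sections of $f^*S(\delta\infty)$ are the polynomials $P(z)v$ with $v\in f(\infty)$, and they generate this bundle. This gives (\ref{fP}).

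(ii) Since $f^*T\simeq\cO(m)^r$, evaluation at $t_1,\ldots,t_m,\infty$ is an \'etale map from the variety of such $f$ to $G^{m+1}$.

(iii) The condition is open, so we need only one example. Take distinct numbers $\tau_1,\ldots,\tau_k$, with indices read modulo $k$. Given a basis of $V$, let $D(z)$ be the diagonal matrix whose $\nu$-th entry is $(z-\tau_\nu)\cdots(z-\tau_{\nu+b-1})$. It is monic of degree $b$, has rank $a$ at each $\tau_i$, and is invertible elsewhere. The residue of $D'D^{-1}$ at $\tau_1$ is a projector of rank $b$, and every such projector arises from some basis. These projectors span $\End(V)$, since their span is invariant under conjugation and contains a non-scalar element of non-zero trace. As $j\ge k^2$, we can choose $D_1,\ldots,D_j$ of this form whose projectors $\Pi_1,\ldots,\Pi_j$ span $\End(V)$. For small $\lambda\ne0$ put
$$
P_\lambda(z)=\lambda^{\delta}D_1\left(\frac{z-1}{\lambda}\right)D_2\left(\frac{z-2}{\lambda}\right)\cdots D_j\left(\frac{z-j}{\lambda}\right).
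$$
This is monic of degree $\delta$ and has rank $a$ at the $m$ distinct points $l+\lambda\tau_i$, $1\le l\le j$, $1\le i\le k$. Take these points for $t$ and the images of $P_\lambda$ at them for $y$. Then $P_\lambda:V\otimes\cO(-\delta\infty)\ra K$ is an injection between bundles of the same rank and degree. So $(y,t)$ is regular and $P=P_\lambda$.

Fix $l$ and use the coordinate $w=(z-l)/\lambda$. As $\lambda\ra0$, each factor $\lambda^bD_{l'}((z-l')/\lambda)$ with $l'\ne l$ tends to the non-zero scalar $(l-l')^b$, uniformly for bounded $w$. Hence the residue of $dP_\lambda\cdot P_\lambda^{-1}$ at $w=\tau_1$ tends to $\Pi_l$. For small $\lambda$ the residues therefore span $\End(V)$, and they lie in the span of the values of $P_\lambda'P_\lambda^{-1}$.
\end{proof}

Let $\Omega$ be a dense open set of triples $(y,t,x)$ for which (ii) and (iii) hold. We fix a configuration $X_0$ which is a cycle of $m$ standard curves $B_1,\ldots,B_m$, such that $\Omega$ contains a triple with $y_i\in B_i$ for all $i$ and $x\in B_1$. This is possible because there is a standard curve through four general points. The curve $X_0$ has arithmetic genus $1$, and by (\ref{std})
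$$
H^1(T|_{X_0})=0,\qquad h^0(T|_{X_0})=rm^2.
$$
Choose a complement $\Lambda$ to the image of $\fg$ in $H^0(T|_{X_0})$. Then
\begin{equation}\label{rho0}
\dim\Lambda\ge\rho_0:=rm^2-k^2+1.
\end{equation}

Let $A=\CC\oplus\Lambda^*$ be the algebra in which $\Lambda^*$ is an ideal of square zero. The $A$-valued points of $G$ and of $\PGL(V)$ form respectively the vector bundle and the algebraic group
\begin{align*}
\cP&=\{(x,\varphi)\;|\;x\in G,\ \varphi\in\Hom(\Lambda,T_x)\},\\
\cG&=\PGL(V)\ltimes\Hom(\Lambda,\fg).
\end{align*}
The group $\cG$ acts transitively on $\cP$. Suppose that $X'$ is obtained from $X_0$ by successively attaching standard curves, each at $m+1$ points. By (\ref{iso}) we can view $\Lambda$ as a space of sections of $T|_{X'}$. Evaluating these sections at a point $p\in X'$ defines a point $\hat p\in\cP$.

Let $U$ be the irreducible variety of triples $(p,t,z)$ such that $p\in B_1\times\cdots\times B_m$, the pair $(p,t)$ is regular, and $z\in\PP^1\setminus\{t_1,\ldots,t_m\}$. Applying $P$ to $A$-valued points, we get a morphism
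$$
\pi:U\ra\cG,\qquad \pi(p,t,z)=P(\hat p_1,\ldots,\hat p_m,t;z).
$$
Suppose that a parametrised standard curve is attached to $X'$ by gluing $t_i$ to $p_i$ for each $i$ and $\infty$ to a point $q$. If $q'$ is its point with parameter $z$, then
\begin{equation}\label{transport}
\hat q'=\pi(p,t,z)\,\hat q.
\end{equation}
Indeed, sections of $f^*T$ are tangent vectors to the smooth variety of maps $f$, and (\ref{transport}) is obtained by differentiating (\ref{fP}).

\begin{lemma}\label{lemgen}
There is an integer $\ell_0\ge1$ such that, for all $\ell\ge\ell_0$, the map $U^\ell\ra\cG$ given by $(u_1,\ldots,u_\ell)\mapsto\pi(u_\ell)\cdots\pi(u_1)$ is dominant.
\end{lemma}

\begin{proof}
We begin with a standard argument of Chevalley. Since $\pi(p,t,\infty)=1$, the closures of the images form an increasing sequence of irreducible closed subsets of $\cG$. The sequence becomes constant. Its limit $\cK$ is closed under multiplication, and so is a closed subgroup. We must show that $\cK=\cG$.

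By Lemma \ref{lemP}(iii) and the choice of $X_0$, the image of $\cK$ in $\PGL(V)$ has Lie algebra $\fg$. So $\cK$ maps onto $\PGL(V)$. It follows that $\cK\cap\Hom(\Lambda,\fg)$ is a $\PGL(V)$-submodule. Since $\fg$ is irreducible, this submodule is $\Hom(\Lambda/\Lambda_1,\fg)$ for some subspace $\Lambda_1\subset\Lambda$. It remains to prove that $\Lambda_1=0$.

Let $v\in\Lambda_1$. Evaluation at $v$ gives a homomorphism from $\cG$ to the group $\PGL(V)\ltimes\fg$ of $\CC[\epsilon]$-valued points of $\PGL(V)$, where $\epsilon^2=0$. The image of $\cK$ projects isomorphically to $\PGL(V)$. Since Levi subgroups are conjugate, there is $\xi\in\fg$ such that conjugation by $1-\epsilon\xi$ takes this image to the constant subgroup $\PGL(V)$. Put $w=v-\xi\in H^0(T|_{X_0})$.

Let $(p,t)$ be regular, with $p_i\in B_i$, and let $\dot P(z)$ be the derivative of $P(y,t;z)$ at $y=p$ in the direction $(w(p_1),\ldots,w(p_m))$. By the equivariance of $P$ and the choice of $\xi$, the class of $P(z)+\epsilon\dot P(z)$ is constant in $\epsilon$. That is, $P(z)^{-1}\dot P(z)$ is scalar. Its trace is zero, because $\det P(z)$ is independent of $y$ by (\ref{Pprop}). So $\dot P=0$. Differentiating the identity $\im P(t_i)=y_i$ now gives $w(p_i)=0$ for all $i$. This holds for all $p$ in a dense open subset of $B_1\times\cdots\times B_m$, so $w=0$. Thus $v$ lies both in $\Lambda$ and in the image of $\fg$, and $v=0$.
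\end{proof}

A {\it chain of length $\ell$} is a sequence of standard curves $R_1,\ldots,R_\ell$, attached successively as follows. Each $R_\nu$ is joined to each of $B_1,\ldots,B_m$ at one point. It is also joined to a further point $q_{\nu-1}$, where $q_0\in B_1$ and $q_{\nu-1}\in R_{\nu-1}$ for $\nu\ge2$. Finally we mark a point $q_\ell\in R_\ell$, distinct from the nodes, and call it the {\it end} of the chain.

\begin{proposition}\label{propchain}
Let $h\ge1$ and $\ell_1,\ldots,\ell_h\ge\ell_0$. There is a dense open set $\cU\subset\cP^h$ with the following property. Every point of $\cU$ is equal to $(\hat z_1,\ldots,\hat z_h)$, where $z_1,\ldots,z_h$ are the ends in some configuration $X'$ consisting of $X_0$ and $h$ chains of lengths $\ell_1,\ldots,\ell_h$.
\end{proposition}

\begin{proof}
Consider one chain, of length $\ell$. Given $(q_0,u_1,\ldots,u_\ell)\in B_1\times U^\ell$, with $u_\nu=(p^\nu,t^\nu,z^\nu)$, define points of $G$ by $x_0=q_0$ and $x_\nu=P(p^\nu,t^\nu;z^\nu)x_{\nu-1}$. For each $\nu$, the condition $(p^\nu,t^\nu,x_{\nu-1})\in\Omega$ is open. It is non-empty, by the choice of $X_0$, since $x_{\nu-1}=q_0$ when $z^1=\cdots=z^{\nu-1}=\infty$. So a general point of $B_1\times U^\ell$ defines a chain, in which $q_\nu$ is the point of $R_\nu$ with parameter $z^\nu$. By (\ref{transport}),
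$$
\hat q_\ell=\pi(u_\ell)\cdots\pi(u_1)\,\hat q_0.
$$
By Lemma \ref{lemgen} and the transitivity of $\cG$, this is a dominant map to $\cP$.

Now take the product over the $h$ chains. On a dense open subset of the product all the points of attachment are distinct, so that we have a configuration. The image of this subset in $\cP^h$ is dense and constructible.
\end{proof}

\section{Existence for $\rho\ge0$}

\noindent
We first fix the constants, all of which depend only on $a$ and $b$. Put $\gamma_1=m(r-1)+1$ and let $c$ be the maximum of the numbers $c(\gamma)$ of Proposition \ref{propZ} for $2\le\gamma\le\gamma_1$. Choose a multiple $h$ of $r-1$ such that
\begin{equation}\label{hbig}
\frac{h-\rho_0}{r-1}>c+3\gamma_1+4,
\end{equation}
and put
$$
g_0=h\ell_0m+h+2.
$$

Throughout this section we suppose that $g\ge g_0$ and $\rho:=\rho(d,g)\ge0$. We can write
$$
g=sm+h+\gamma,
$$
where $s$ is a multiple of $r-1$, $s\ge h\ell_0$ and $2\le\gamma\le\gamma_1$. Choose $\ell_1,\ldots,\ell_h\ge\ell_0$ with sum $s$, and put $e=d-(m+s)jr$. From the definitions of $\rho$ and $\rho_0$,
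\begin{equation}\label{ke}
ke=\rho-\rho_0+r(h+\gamma-1).
\end{equation}
In particular $ke\ge(r-1)h>kc$, so Proposition \ref{propZ} applies to $\gamma$ and $e$. For any curve $Z$ as in that proposition, (\ref{hbig}) and (\ref{ke}) give
\begin{equation}\label{muZ}
\mu_{\min}(N_Z)\ge\frac{ke}{r-1}-c\ge h+\frac{h-\rho_0}{r-1}-c>h+3\gamma+4.
\end{equation}

We consider configurations $X=X'\cup Z$. Here $X'$ consists of a cycle of $m$ standard curves followed by $h$ chains of lengths $\ell_1,\ldots,\ell_h$. The last component $Z$ is as in Proposition \ref{propZ}, of genus $\gamma$ and degree $e$, and is attached at the ends of the chains. Such a curve $X$ has degree $d$ and arithmetic genus
$$
(1+sm)+\gamma+(h-1)=g.
$$
It is flexible, by (\ref{std}) and (\ref{muZ}), and any two components have at most two nodes in common.

\begin{proposition}\label{propT}
There is a configuration $X$ of this form with $H^1(T|_X)=0$.
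\end{proposition}

\begin{proof}
The properties in Proposition \ref{propZ} are open, and the Hilbert scheme is smooth at $Z$ by (\ref{muZ}). Let $Z$ vary in an irreducible open subset of the Hilbert scheme on which they hold, and let $\Gamma=(z_1,\ldots,z_h)$ be distinct points of $Z$. By (\ref{muZ}) and (E), the map $(Z,\Gamma)\mapsto\Gamma\in G^h$ is dominant. Take $(Z,\Gamma)$ general. Then the set $\cU$ of Proposition \ref{propchain} meets the fibre of $\cP^h$ over $\Gamma$, which is the vector space $\Hom(\Lambda,\bigoplus_iT_{z_i})$, in a dense open subset.

Since $h\ge\gamma$, the line bundle $\cO_Z(-\Gamma)$ is general. By (\ref{ke}) we have $\chi(T|_Z(-\Gamma))=\rho-\rho_0$. Since $T|_Z$ is natural and $\rho\ge0$, it follows from (\ref{rho0}) that
\begin{equation}\label{h1}
h^1(T|_Z(-\Gamma))=\max\{0,\rho_0-\rho\}\le\dim\Lambda.
\end{equation}
Similarly, for a general effective divisor $D$ of degree $\gamma$ we have $\chi(T|_Z(-D))=\rho-\rho_0+r(h-\gamma)\ge0$, and so $H^1(T|_Z(-D))=0$. Hence $H^1(T|_Z)=0$ and the coboundary map
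$$
\partial:\bigoplus_iT_{z_i}\ra H^1(T|_Z(-\Gamma))
$$
is surjective. By (\ref{h1}), we can choose $\varphi:\Lambda\ra\bigoplus_iT_{z_i}$ in the fibre of $\cU$ such that $\partial\circ\varphi$ is surjective. Let $X'$ be a configuration which realises $(\Gamma,\varphi)$ as in Proposition \ref{propchain}, and attach $Z$ to it along $\Gamma$. In the cohomology sequence of
$$
0\ra T|_Z(-\Gamma)\ra T|_X\ra T|_{X'}\ra0,
$$
the coboundary map restricts on $\Lambda$ to $\partial\circ\varphi$, so it is surjective. Moreover $H^1(T|_{X'})=0$ by (\ref{iso}). Hence $H^1(T|_X)=0$.
\end{proof}

\begin{proposition}\label{propN}
There is an embedded configuration $X$ of this form such that
\begin{itemize}
\item[(i)] $H^1(T|_X)=0$;
\item[(ii)] $N_X|_W$ is semistable for every rational component $W$;
\item[(iii)] $N_X|_Z$ is stable and natural.
\end{itemize}
\end{proposition}

\begin{proof}
Start with the configuration of Proposition \ref{propT}. Small deformations preserve (i) and the conditions imposed on the components. So by Lemma \ref{lemmove}(i) we may assume that $X$ is embedded.

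Let $Y$ be a component and let $v$ be the number of nodes on it. By (C), the bundle $N_X|_Y$ is a modification of $N_Y$ at $v$ points. By Lemma \ref{lemmove}(ii), every nearby modification arises from a small deformation of $X$. We can therefore make it a general modification by an arbitrarily small deformation. We check that Lemma \ref{lemmod} applies.

If $Y$ belongs to a chain, then $v=m+2$. If $Y=B_1$, then $v=s+h+2$, and if $Y=B_i$ with $i\ge2$, then $v=s+2$. Since $m$, $s$ and $h$ are multiples of $r-1$, in each case
$$
\deg N_X|_Y=rm-2+v\equiv0\mod(r-1).
$$
Moreover $v\ge2(r-1)$, so $\mu(N_X|_Y)\ge\mu(N_Y)+2\ge\mu_{\max}(N_Y)$. Hence a general modification is semistable. If $Y=Z$, then $v=h$ and, by (\ref{hbig}),
$$
\mu(N_X|_Z)=\mu(N_Z)+\frac h{r-1}>\mu_{\max}(N_Z)+2\gamma-1.
$$
Hence a general modification is stable and natural.

Treat the components one after another. All the properties are open, so those already obtained are preserved if each deformation is small enough.
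\end{proof}

\begin{theorem}\label{thmmain}
Suppose $g\ge g_0$ and $\rho(d,g)\ge0$. Then the Hilbert scheme of $G$ has a component which dominates $\cM_g$ and is generically smooth of dimension $kd+(r-3)(1-g)$, and whose general member is a smooth connected curve $C$ of degree $d$ and genus $g$ such that $N_C$ is stable and satisfies interpolation.
\end{theorem}

\begin{proof}
Let $X$ be as in Proposition \ref{propN}. By (C), it lies on a unique component of the Hilbert scheme, whose general member $C$ is smooth and has $H^1(T|_C)=0$. Hence $H^1(N_C)=0$ and $H^0(N_C)\ra H^1(T_C)$ is surjective. So the component is generically smooth of dimension $\chi(N_C)$ and dominates $\cM_g$. By (D), the bundle $N_C$ is stable.

It remains to prove interpolation. For each rational component $W$ we have $N_X|_W\simeq\cO(n_W)^{r-1}$ with $n_W>m$, while $|\Gamma_W|\le m+1$. Choose a set $D_W$ of $n_W+1-|\Gamma_W|$ smooth points of $X$ on $W$, and put $D'=\sum_WD_W$. The ordering of the components gives a filtration of $N_X(-D')|_{X'}$ with quotients
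$$
N_X|_W(-\Gamma_W-D_W)\simeq\cO(-1)^{r-1}.
$$
So this bundle has no cohomology. Consequently, for every divisor $D$ on $Z\setminus\Gamma_Z$,
\begin{equation}\label{red}
H^i(N_X(-D'-D))\simeq H^i(N_X|_Z(-\Gamma_Z-D)),\qquad i=0,1.
\end{equation}
Put
$$
u=\left\lfloor\frac{\chi(N_X|_Z(-\Gamma_Z))}{r-1}\right\rfloor=\lfloor\mu(N_X|_Z)\rfloor-h+1-\gamma.
$$
By (\ref{muZ}) we have $u\ge\gamma$. So, if $D$ is a general effective divisor of degree $u$ or $u+1$, the line bundle $\cO_Z(-\Gamma_Z-D)$ is general. Since $N_X|_Z$ is natural, the group (\ref{red}) vanishes for $i=1$ when $\deg D=u$, and for $i=0$ when $\deg D=u+1$.

These divisors lie in the smooth locus of $X$, so they extend to nearby curves. Hence there are reduced divisors $D_1$, $D_2$ on $C$ with
$$
\deg D_2=\deg D_1+1,\qquad H^1(N_C(-D_1))=0,\qquad H^0(N_C(-D_2))=0.
$$
The first vanishing persists if points are removed from $D_1$, and the second if points are added to $D_2$. Thus $N_C$ satisfies interpolation.
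\end{proof}

\begin{cor}\label{corpoints}
There is a curve of this component through $n$ general points of $G$ if and only if $(r-1)n\le kd+(r-3)(1-g)$.
\end{cor}

\begin{proof}
The curves of the component with $n$ marked points form a family of dimension $\chi(N_C)+n$, which can dominate $G^n$ only if the inequality holds. Conversely, if it holds, then $\chi(N_C(-D))\ge0$ for $\deg D=n$. By interpolation, $H^1(N_C(-D))=0$ for a general effective $D$ of this degree, and (E) applies.
\end{proof}

\section{Examples}

\begin{ex}
Let $G=\Gr(2,5)$, so that curves in $G$ correspond to ruled surfaces in $\PP^4$. Here $\rho(d,g)=5d-6g-18$. Suppose $g\ge g_0(2,3)$ and $5d\ge6g+18$. Then there is a ruled surface of degree $d$ over a smooth curve of genus $g$ which has $n$ given general lines among its rulings, provided that
$$
n\le d-\frac{3(g-1)}5.
$$
For the smallest degrees the corresponding bundles of rank $2$ have slope about $\frac{3g}5$, so they are far from being nonspecial.
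\end{ex}

The last example shows that the hypothesis on the genus cannot simply be dropped.

\begin{ex}\label{exsmall}
Let $G=\Gr(2,4)$, a smooth quadric in $\PP^5$. Then $\rho(d,g)\ge0$ if and only if $d\ge g+3$. Take $(d,g)=(5,2)$. A smooth curve $C\subset G$ with these invariants has $h^0(\cO_C(1))=4$, so it lies in a hyperplane section of $G$. This section has at most one singular point, so its equation gives a non-zero homomorphism $N_C\ra\cO_C(1)$. Since $\mu(N_C)=\frac{22}3>5$, the bundle $N_C$ is never semistable, although $\rho(5,2)=1$.
\end{ex}

\end{document}
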